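# A short proof of Wilks's theorem for the split-sample empirical likelihood test of a covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Peng and Wang (2013) proved that their empirical likelihood statistic for a covariance matrix is asymptotically $\chi^2_2$, for fixed or divergent dimension and for known or unknown mean. We give a short, complete proof. Two explicit product bounds replace the analysis of the Lagrange multiplier and the convex hull condition. One covariance inequality controls every error caused by estimating the mean. The only substantial result quoted is the Lindeberg–Feller central limit theorem. The moment hypothesis is weakened to Lindeberg's condition.

## 1. The theorem and earlier work

### Statement

For each $n$, let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^p$ with mean $\mu$ and covariance matrix $\Sigma$. The dimension and the distribution may depend on $n$. We work under the null hypothesis, so $\Sigma$ is the hypothesised matrix $\Sigma_0$.

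Let $\mathcal S$ be the space of symmetric $p\times p$ matrices with inner product $\langle A,B\rangle=\operatorname{tr}(AB)$. Write $|\cdot|$ for the Euclidean norm of a vector and $\|\cdot\|$ for the Frobenius norm of a matrix or of an operator on $\mathcal S$.

Put $N=\lfloor n/2\rfloor$ and $\bar X=N^{-1}\sum_{i\le N}X_i$. For $1\le i\le N$ let
$$
A_i=(X_i-\mu)(X_i-\mu)^T-\Sigma,\qquad
A_i^*=(X_i-\bar X)(X_i-\bar X)^T-\tfrac{N-1}{N}\Sigma .
$$
Define $B_i$ and $B_i^*$ in the same way from $X_{N+1},\dots,X_{2N}$ and their sample mean. With $\mathbf 1=(1,\dots,1)^T$ and $J=\mathbf 1\mathbf 1^T$, set
$$
e_i=\langle A_i,B_i\rangle,\quad v_i=\langle J,A_i+B_i\rangle,\qquad
e_i^*=\langle A_i^*,B_i^*\rangle,\quad v_i^*=\langle J,A_i^*+B_i^*\rangle .
$$

The empirical likelihood ratio of vectors $z_1,\dots,z_N$ is
$$
L(z)=\sup\Big\{\prod_i w_i:\ w_i\ge0,\ \sum_i w_i=N,\ \sum_i w_iz_i=0\Big\},
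$$
with $\sup\emptyset=0$. Weights satisfying these constraints are called *feasible*. Let $L_1$ be the ratio for the vectors $(e_i,v_i)^T$ and $L_2$ the ratio for $(e_i^*,v_i^*)^T$. Finally, put $a=\mathrm Ee_1^2$ and $b=\mathrm Ev_1^2$.

**Theorem** (Zhang, Peng and Wang [9, Theorem 2.1]). *Suppose that $b>0$ and that, for some $\delta>0$,*
$$
\max\Big\{\frac{\mathrm E|e_1|^{2+\delta}}{a^{1+\delta/2}},\ \frac{\mathrm E|v_1|^{2+\delta}}{b^{1+\delta/2}}\Big\}
=o\big(N^{(\delta+\min\{2,\delta\})/4}\big). \tag{1}
$$

*(i) Then $-2\log L_1\Rightarrow\chi_2^2$.*

*(ii) If in addition*
$$
(\operatorname{tr}\Sigma^2)^2=o(N^2a)\qquad\text{and}\qquad(\mathbf 1^T\Sigma\mathbf 1)^2=o(Nb), \tag{2}
$$
*then $-2\log L_2\Rightarrow\chi_2^2$.*

### Earlier proofs

The proof in [9] follows Owen [5]. It represents the optimal weights through a Lagrange multiplier and bounds the multiplier by an argument quoted from [5]. It then expands the multiplier equation twice and expands the likelihood. The probabilistic work is in Lemmas 4.1 and 4.2 of [9], whose proofs are in a separate supplement.

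The companion paper of Peng, Qi and Wang [8], on mean vectors, proves the counterpart of Lemma 4.1 using the moment inequalities of von Bahr–Esseen for $\delta\le2$ and Dharmadhikari–Jogdeo for $\delta>2$. I did not have access to the supplement of [9], so the comparisons here are with the published article and with [8].

I know of no later proof of the whole theorem, but there are general treatments of its optimisation step.

- Hjort, McKeague and Van Keilegom [3, Theorem 2.1] compare the dual problem with a quadratic one. They assume the convex hull condition and use Owen's bound on the multiplier.
- Peng and Schick [7, Section 5] extract a deterministic lemma from Owen's argument and prove a sufficient condition for the origin to be interior to the convex hull.
- Duchi, Glynn and Namkoong [2] and Namkoong [4] argue directly with the weights. The reduction in [4] uses explicit least-squares weights and is developed for the Euclidean divergence.

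For part (ii), each of these routes still requires control of the sample means in arbitrary dimension.

### What is new

The contribution is the proof, which simplifies the argument in three ways.

1. **The optimiser is never studied.** Lemma 1 traps $L$ between two explicit products that agree to second order. It needs no multiplier equation, multiplier bound, strong duality or separate convex hull argument.
2. **One inequality handles the unknown mean.** Lemma 2 bounds the joint covariance of the errors $A_i^*-A_i$. It controls sums, sums of squares and maxima for both estimating equations. The two conditions in (2) express the smallness of a single operator.
3. **Lindeberg's condition suffices.** A standard truncation avoids higher-moment inequalities and the case distinction on $\delta$. In particular, the right side of (1) can be replaced by $o(N^{\delta/2})$, which is a weaker requirement when $\delta>2$.

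The two ingredients of Lemma 1 are classical. Its trial weights are the Euclidean likelihood weights of Owen [6] (see also Back and Brown [1]), and its upper bound is weak duality. The simplification comes from using the same least-squares fit in both bounds.

## 2. Two product bounds

For $z_1,\dots,z_N\in\mathbb R^d$ write
$$
s=\sum_i z_i,\qquad V=\sum_i z_iz_i^T .
$$

**Lemma 1.** *Suppose $V$ is invertible. Put $Q=s^TV^{-1}s$, $t_i=s^TV^{-1}z_i$ and $m=\max_i|t_i|$. If $m\le1/2$, then*
$$
\exp(Q)\prod_i(1-t_i)\ \le\ L(z)\ \le\ \prod_i(1+t_i)^{-1}, \tag{3}
$$
*and consequently $|-2\log L(z)-Q|\le 2mQ$.*

*Proof.* The definitions give
$$
\sum_i(1-t_i)z_i=0,\qquad \sum_i t_i=\sum_i t_i^2=Q .
$$
The numbers $1-t_i$ are positive and sum to $N-Q$. Hence the weights $w_i=(1-t_i)/(1-Q/N)$ are feasible. Since $(1-Q/N)^{-N}\ge\exp(Q)$, the lower bound follows.

Any feasible weights satisfy $\sum_i w_i(1+t_i)=N$. By the arithmetic–geometric mean inequality, $\prod_i w_i(1+t_i)\le1$. This is the upper bound.

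Finally, $|\log(1+x)-x+x^2/2|\le|x|^3$ for $|x|\le1/2$, and $\sum_i|t_i|^3\le mQ$. So the logarithms of both bounds in (3) lie within $mQ$ of $-Q/2$. ∎

Now suppose that random vectors $z_i\in\mathbb R^2$, not necessarily independent, satisfy
$$
s\Rightarrow\mathcal N(0,I_2),\qquad V\xrightarrow{P}I_2,\qquad \max_i|z_i|\xrightarrow{P}0. \tag{C}
$$
Then $V$ is invertible with probability tending to one, $Q\Rightarrow\chi_2^2$, and
$$
m\le|V^{-1}s|\max_i|z_i|\xrightarrow{P}0 .
$$
By Lemma 1, **(C) implies $-2\log L(z)\Rightarrow\chi^2_2$.** It remains to verify (C) in the two cases.

## 3. Known mean: proof of (i)

The hypotheses include the finiteness of $a$ and $b$, and this forces $\mathrm E\|A_1\|^2<\infty$. Indeed, by Fubini's theorem the subspace $\{M\in\mathcal S:\mathrm E\langle M,A_1\rangle^2<\infty\}$ contains $B_1$ almost surely. It therefore contains $A_1$ almost surely, and we can expand $A_1$ in an orthonormal basis of it.

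Let $\Theta$ be the covariance operator of $A_1$ on $\mathcal S$, so that $\langle M,\Theta M\rangle=\mathrm E\langle M,A_1\rangle^2$. Since $A_1$ and $B_1$ are i.i.d. and centred,
$$
a=\mathrm E\langle B_1,\Theta B_1\rangle=\|\Theta\|^2,\qquad b=2\langle J,\Theta J\rangle . \tag{4}
$$
In particular, $b>0$ implies $a>0$. Define
$$
z_i=\Big(\frac{e_i}{\sqrt{Na}},\frac{v_i}{\sqrt{Nb}}\Big)^T,\qquad
z_i^*=\Big(\frac{e_i^*}{\sqrt{Na}},\frac{v_i^*}{\sqrt{Nb}}\Big)^T .
$$
Rescaling coordinates does not change the feasible weights, so $L_1=L(z)$ and $L_2=L(z^*)$.

The exponent in (1) is at most $\delta/2$, so $N\,\mathrm E|z_1|^{2+\delta}\to0$. This gives Lindeberg's condition
$$
\rho_n(\varepsilon):=N\,\mathrm E\big[|z_1|^2;\ |z_1|>\varepsilon\big]\to0\qquad\text{for every }\varepsilon>0. \tag{5}
$$
From here on we use only (5), not (1).

Because $\mathrm E(e_1\mid A_1)=\mathrm E(e_1\mid B_1)=0$, we have $\mathrm Ee_1v_1=0$. Thus the $z_i$ are i.i.d. and centred, with covariance $I_2/N$. The Lindeberg–Feller theorem says that the sum of such vectors converges in distribution to $\mathcal N(0,I_2)$ under (5). Also,
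$$
\mathrm P\big(\max_i|z_i|>\varepsilon\big)\le\rho_n(\varepsilon)/\varepsilon^2\to0 .
$$

To treat $V$, split each $z_iz_i^T$ according to whether $|z_i|\le\varepsilon$, and centre both parts. The sum of the small parts has mean squared norm at most $N\varepsilon^2\mathrm E|z_1|^2=2\varepsilon^2$. The sum of the large parts has mean norm at most $2\rho_n(\varepsilon)$. Hence
$$
\mathrm E\|V-I_2\|\le\sqrt2\,\varepsilon+2\rho_n(\varepsilon).
$$
Let $n\to\infty$ and then $\varepsilon\to0$. This establishes (C) and proves (i). ∎

## 4. Unknown mean: proof of (ii)

Put $D_i=A_i^*-A_i$ and $D_i'=B_i^*-B_i$. Define positive semidefinite operators on $\mathcal S$ by
$$
\Psi M=\Sigma M\Sigma,\qquad K=\frac{4}{N^2}\,\Theta+\frac8N\,\Psi .
$$
The $D_i$ are dependent. The next lemma says that their linear combinations have no more variance than if they were independent with covariance $K$.

**Lemma 2.** *The $D_i$ are centred, and for all deterministic $M_1,\dots,M_N\in\mathcal S$,*
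$$
\mathrm E\Big(\sum_i\langle M_i,D_i\rangle\Big)^2\le\sum_i\langle M_i,KM_i\rangle . \tag{6}
$$
*In particular, $\operatorname{Cov}(D_i)\preceq K$ in the positive semidefinite order. The same holds for the $D_i'$.*

*Proof.* We may take $\mu=0$. Then
$$
D_i=\bar X\bar X^T-X_i\bar X^T-\bar XX_i^T+\Sigma/N,
$$
which has mean zero. Put $\bar M=N^{-1}\sum_iM_i$ and $C_j=\bar M-2M_j$. Then
$$
\sum_i\langle M_i,D_i\rangle=\frac1N\sum_{j,k}(T_{jk}-\mathrm ET_{jk}),\qquad T_{jk}=X_j^TC_jX_k .
$$

Terms with different index sets $\{j,k\}$ are uncorrelated. Indeed, two distinct diagonal terms are independent. In every other case, one of the two terms is off-diagonal and is linear in a centred vector that does not occur in the other term.

Moreover,
$$
\operatorname{Var}T_{jj}=\langle C_j,\Theta C_j\rangle,\qquad
\operatorname{Var}T_{jk}=\langle C_j,\Psi C_j\rangle\quad(j\ne k).
$$
Using $\operatorname{Var}(T_{jk}+T_{kj})\le2\operatorname{Var}T_{jk}+2\operatorname{Var}T_{kj}$, we bound the left side of (6) by
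$$
\frac1{N^2}\sum_j\langle C_j,(\Theta+2N\Psi)C_j\rangle
=\frac14\sum_j\langle C_j,KC_j\rangle
=\sum_j\langle M_j,KM_j\rangle-\frac{3N}4\langle\bar M,K\bar M\rangle .
$$
Since $\langle\bar M,K\bar M\rangle\ge0$, this proves (6). ∎

*Proof of (ii).* If $\Sigma$ has eigenvalues $\lambda_j$, then $\Psi$ has eigenvalues $\lambda_j\lambda_k$ for $j\le k$. Thus $\|\Psi\|\le\operatorname{tr}\Sigma^2$. Also $\langle J,\Psi J\rangle=(\mathbf 1^T\Sigma\mathbf 1)^2$. By (4) and (2),
$$
\alpha:=\frac{\|K\|}{\sqrt a}\le\frac4{N^2}+\frac{8\operatorname{tr}\Sigma^2}{N\sqrt a}\to0,\qquad
\beta:=\frac{\langle J,KJ\rangle}{b}=\frac2{N^2}+\frac{8(\mathbf 1^T\Sigma\mathbf 1)^2}{Nb}\to0 .
$$

The errors in the two estimating functions are
$$
e_i^*-e_i=\langle B_i,D_i\rangle+\langle A_i,D_i'\rangle+\langle D_i',D_i\rangle,\qquad
v_i^*-v_i=\langle J,D_i\rangle+\langle J,D_i'\rangle .
$$
Fix a set $F\subseteq\{1,\dots,N\}$. The two half-samples are independent, so we may condition on the second and apply (6), taking $M_i=0$ for $i\notin F$. This gives
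$$
\begin{aligned}
\mathrm E\Big(\sum_{i\in F}\langle B_i,D_i\rangle\Big)^2&\le|F|\operatorname{tr}(K\Theta)\le|F|\,\|K\|\,\|\Theta\|=|F|\,a\alpha,\\
\mathrm E\Big(\sum_{i\in F}\langle D_i',D_i\rangle\Big)^2&\le\sum_{i\in F}\operatorname{tr}\big(K\operatorname{Cov}(D_i')\big)\le|F|\,\|K\|^2=|F|\,a\alpha^2,\\
\mathrm E\Big(\sum_{i\in F}\langle J,D_i\rangle\Big)^2&\le|F|\,\langle J,KJ\rangle=|F|\,b\beta .
\end{aligned}
$$
The same bounds hold with the half-samples exchanged. By Cauchy–Schwarz, the vectors $r_i=z_i^*-z_i$ therefore satisfy
$$
\mathrm E\Big|\sum_{i\in F}r_i\Big|^2\le\frac{|F|}{N}\,\eta,\qquad \eta:=6\alpha+3\alpha^2+4\beta\to0. \tag{7}
$$

Let $s^*$ and $V^*$ be formed from the $z_i^*$, and let $R^2=\sum_i|r_i|^2$. Taking $F=\{1,\dots,N\}$ in (7) gives $\mathrm E|s^*-s|^2\le\eta$. Summing (7) over singletons gives $\mathrm ER^2\le\eta$. Finally,
$$
\max_i|z_i^*|\le\max_i|z_i|+R,\qquad
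\|V^*-V\|\le\sum_i\big(2|z_i||r_i|+|r_i|^2\big)\le2R\sqrt{\operatorname{tr}V}+R^2 .
$$
So all three parts of (C) pass from the $z_i$ to the $z_i^*$. Hence $-2\log L_2\Rightarrow\chi^2_2$. ∎

This proves the theorem in full. It also shows that both conclusions hold when (1) is replaced by the finiteness of $a$ and $b$ together with Lindeberg's condition (5).
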